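\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Uo}{\mathcal U}
\newcommand{\Vo}{\mathcal V}
\newcommand{\Wo}{\mathcal W}
\newcommand{\Zo}{\mathcal Z}
\newcommand{\To}{\mathcal T}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{One point absorber stabilizes the joint recovery\\ of sound speed and initial pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
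We consider the recovery of both the sound speed and the initial pressure of the three dimensional wave equation from one boundary measurement of finite duration. The linearization of this problem at a smooth source is known to be unstable in every Sobolev scale. We show that a single point singularity of the source removes the instability. The source is the sum of a point mass, whose position and strength are unknown, and an unknown square integrable function of any size. If the true speed is close to a constant, then the data determine the speed and the source with a H\"older estimate under a priori bounds. The speed is not assumed to be analytic, piecewise constant, comparable with its competitor, or related to the source. We also prove that, for such sources, no nonconstant speed can reproduce data taken at constant speed. Without the point mass, the nonlinear problem admits no H\"older estimate.

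\medskip\noindent
\emph{Keywords:} photoacoustic tomography, wave equation, unknown sound speed, conditional stability.

\noindent
\emph{MSC:} 35R30, 35L05, 92C55.
\end{abstract}

\section{Introduction}

Fix a bounded domain $\Om\subset\R^3$ with smooth boundary, a smooth positive function $c$ that equals one outside $\Om$, and a source $f$ supported in $\bar\Om$. The acoustic pressure $u$ solves
\begin{equation}\label{eq:wave}
(c^{-2}\partial_t^2-\Delta)u=0\ \text{ in }\R\times\R^3,\qquad u(0,\cdot)=f,\qquad \partial_tu(0,\cdot)=0 .
\end{equation}
In photoacoustic and thermoacoustic tomography one records $u$ on $(0,T)\times\partial\Om$ and wants to find $f$. For $c\equiv1$ there are back-projection formulas on all convex domains, exact up to an explicit smoothing term; see Natterer \cite{Nat} for three dimensions and Haltmeier \cite{Hal} for the plane. For a known non-trapping speed, $f$ can be found stably by time reversal \cite{SU09}.

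All these methods take the speed as given, whereas in practice it is known only approximately. It has therefore long been asked whether the same measurement also determines $c$; see \cite{KK}. Stefanov and Uhlmann \cite{SU13b} found a serious obstruction. At a smooth source, an oscillating perturbation of the speed can be compensated to infinite order by a perturbation of the source. The existing stability theorems avoid this by tying the two unknowns together or by restricting the form of the speed.

Here we leave both unknown functions free and assume instead that the source contains one point absorber. This is the usual idealization of a small, strongly absorbing bead. The absorber may lie anywhere in the unknown medium, and its wave is superposed with the wave of the remaining unknown source. We prove that the joint problem is then H\"older stable near the constant speed.

\subsection{Notation}

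After scaling we may assume that $\Om$ has diameter at most one. We fix $T=12$, a value we have not tried to optimize. A \emph{speed} is a positive function $c\in C^\infty(\R^3)$ equal to one outside $\Om$. We write
\[
m=c^{-2},\qquad P=m\,\partial_t^2-\Delta,\qquad N_p(x)=\frac1{4\pi|x-p|},\qquad B_r=\{|x|<r\},
\]
and $\tau(x,p)$ denotes the distance in the metric $m\rmd x^2$. Our sources have the form
\begin{equation}\label{eq:source}
f=\alpha\,\delta_p+g,\qquad \alpha>0,\quad p\in\Om,\quad g\in L^2(\Om),
\end{equation}
with $g$ real valued and extended by zero. Let $\Uo_cf$ be the solution of \eqref{eq:wave}, and put
\[
\Vo_cf=\int_0^t\Uo_cf\rmd s,\qquad \Wo_cf=\int_0^t(t-s)\,\Vo_cf\rmd s,\qquad \Zo_cf=t\,N_0*(mf)-\Wo_cf .
\]
These three distributions are odd in $t$, and
\begin{equation}\label{eq:WZ}
P\,\Wo_cf=t\,mf,\qquad P\,\Zo_cf=0 .
\end{equation}
The Cauchy data of $\Zo_cf$ are $0$ and $N_0*(mf)\in L^2_{\rm loc}$. Hence $\Wo_cf$ is locally of class $H^1$ away from $x=p$. We compare the data of two pairs $(c_1,f_1)$ and $(c_2,f_2)$ by
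\[
E=\norm{\Wo_{c_1}f_1-\Wo_{c_2}f_2}_{L^2((0,T)\times\partial\Om)} .
\]
This is a weak norm: the measured pressure is integrated three times in $t$.

The a priori information consists of two sets. The first is a set $\Cc$ of speeds that is bounded in $C^k(\bar\Om)$ for every $k$ and has a common positive lower bound. The second is the set $\Fc$ of sources \eqref{eq:source} with
\begin{equation}\label{eq:F}
M^{-1}\le\alpha\le M,\qquad p\in K,\qquad g\in\Gc,\qquad \Bigl|\alpha+\int g\rmd x\Bigr|\ge M^{-1}.
\end{equation}
Here $M\geq 1$, and $K\subset\Om$ and $\Gc\subset L^2(\Om)$ are compact. The last condition is automatic if $g\ge0$. For $\Gc$ one may take a closed ball of any radius in $H^s(\Om)$ with any $s>0$, so $g$ may have jumps.

\subsection{Main results}

\begin{theorem}[Stable joint recovery]\label{thm:stable}
There are $\eps_0>0$ and $C>0$, depending only on $\Om$, $\Cc$ and $\Fc$, with the following property. Let $c_1,c_2\in\Cc$ and $f_j=\alpha_j\delta_{p_j}+g_j\in\Fc$, and suppose that $\norm{c_1-1}_{L^\infty}\le\eps_0$. Then
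\begin{align}
\norm{c_1-c_2}_{L^2}+|p_1-p_2|&\le C\,E^{2/3},\label{eq:main1}\\
|\alpha_1-\alpha_2|+\norm{g_1-g_2}_{H^{-5}(\R^3)}&\le C\,E^{1/5}.\label{eq:main2}
\end{align}
In particular, equal data imply $c_1=c_2$ and $f_1=f_2$.
\end{theorem}

\begin{proof}
This is proved in Section~\ref{sec:stable}.
\end{proof}

Only one of the two speeds has to be close to a constant, and $g_j$ need not be small compared with $\alpha_j$. Interpolation turns \eqref{eq:main1} into a H\"older estimate in every $C^k$. If $\Gc$ is bounded in $H^s(\Om)$ for some $s>0$, it turns \eqref{eq:main2} into a H\"older estimate for $\norm{g_1-g_2}_{L^2}$.

The next result needs neither smallness nor a priori bounds. It shows that the hypothesis $c\equiv1$ behind the back-projection formulas is decided by the data.

\begin{theorem}[Rigidity of the constant speed]\label{thm:rigid}
Let $c$ be any speed, and let $f$ and $f_0$ be sources of the form \eqref{eq:source}. If $(c,f)$ and $(1,f_0)$ have the same data on $(0,T)\times\partial\Om$, then $c\equiv1$ and $f=f_0$.
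\end{theorem}

\begin{proof}
This is proved in Section~\ref{sec:rigid}.
\end{proof}

Finally, the point mass cannot be omitted from Theorem~\ref{thm:stable}.

\begin{theorem}[Instability without a point absorber]\label{thm:unstable}
For every $g\in C_c^\infty(\Om)$ there are speeds $c_k^\pm\to1$ and sources $g_k^\pm\in C_c^\infty(\Om)$ with $g_k^\pm\to g$, both converging in $C^\infty$, such that $c_k^+\ne c_k^-$ and
\[
\norm{\Uo_{c_k^+}g_k^+-\Uo_{c_k^-}g_k^-}_{L^2((0,T)\times\partial\Om)}\le\norm{c_k^+-c_k^-}_{L^2}^{\,k}\qquad\text{for all }k\ge1 .
\]
\end{theorem}

\begin{proof}
This is proved in Section~\ref{sec:unstable}.
\end{proof}

\subsection{Prior work and innovations}

Uniqueness for the joint problem was proved for radial speeds by Finch and Hickmann \cite{FH}, and for constant speeds and special sources by Liu and Uhlmann \cite{LU}. Knox and Moradifam \cite{KM} and Kian and Uhlmann \cite{KU} treated pairs of speeds satisfying harmonicity or monotonicity conditions. Stability is known for classes of piecewise constant speeds (Kian and Liu \cite{KL}), for sources that are a prescribed function of the speed (Moradifam \cite{Mor1}), and under an inequality relating the differences of the two unknowns (Ma and Zhai \cite{MZ}). The localization of sparse sources in an unknown medium is studied in \cite{Mor2}. To our knowledge, Theorem~\ref{thm:stable} is the first stability estimate in which the speed and the source are independent unknown functions of all space variables. Theorem~\ref{thm:unstable} is a nonlinear counterpart of \cite{SU13b}.

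If the source is known, the speed can be recovered by Carleman estimates \cite{SU13a}. The work closest to ours in method is that of Romanov \cite{Rom}, who determines a nearly constant speed from one known impulsive source by energy estimates behind the wave front. Our Lemma~\ref{lem:inner} is an estimate of this kind. It does not suffice here, because the unknown wave $\Uo_cg$ contributes to the values on the front. The new ingredient is Lemma~\ref{lem:outer}, an estimate in the region between the forward and the backward light cone. Time symmetry makes its lateral data available. It controls both the contribution of $g$ and the position of the absorber. Its multiplier is a cubic modification of the dilation multiplier of Morawetz \cite{Mora}.

We also use Russell's passage from local decay to controllability \cite{Rus} and the injectivity of means over spheres through the origin \cite{CQ}. Quadratic errors are absorbed by interpolation as in \cite{SU09b}. Rigidity results related to Theorem~\ref{thm:rigid}, for known incident plane waves, are due to Oksanen, Rakesh and Salo \cite{ORS}.

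\subsection{Outline}

Section~\ref{sec:aux} describes the wave of a point source and provides the estimates on the two sides of its front, together with two estimates in weak norms. Sections~\ref{sec:stable}--\ref{sec:unstable} contain the proofs of the three theorems. Section~\ref{sec:conclusion} records what remains open.

\section{Auxiliary results}\label{sec:aux}

We place the origin at a point of $\Om$, so that $\bar\Om\subset\bar B_1$. We fix a radial $\chi\in C_c^\infty(B_3)$ equal to one on $B_2$, and $\chi_1\in C_c^\infty(B_4)$ equal to one on $B_3$. In the lemmas of this section all speeds belong to $\Cc$ and satisfy $\norm{c-1}_{L^\infty}\le\eps$ with $\eps$ small. The letter $C$ denotes constants depending only on $\Om,\Cc,\Fc$. By $o(1)$ we denote quantities that tend to zero with $\eps$, uniformly over these sets. By interpolation, $\norm{c-1}_{C^k}=o(1)$ for each $k$.

Two standard facts will be used for arbitrary speeds. First, $\Wo_{c_1}f_1-\Wo_{c_2}f_2$ solves the free wave equation outside $\bar\Om$ with zero initial data. The $L^2$ theory of the Dirichlet problem \cite{LLT} therefore gives
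\begin{equation}\label{eq:ext}
\norm{\Wo_{c_1}f_1-\Wo_{c_2}f_2}_{L^2((0,T)\times(\R^3\setminus\Om))}\le CE .
\end{equation}
Second, let $G(t,x;p)=\Vo_c(c^2\delta_p)$ be the fundamental solution. If the injectivity radius at $p$ exceeds $T$, then Hadamard's construction \cite[Section 17.4]{Hor} gives, for $0<t\le T$ and every $n\geq 2$,
\begin{equation}\label{eq:had}
G=\frac{U_0}{\tau}\,\delta(t-\tau)+\sum_{k=1}^nU_k\,(t^2-\tau^2)_+^{k-1}+R_n .
\end{equation}
The functions $\tau^2$ and $U_k$ are smooth in $(x,p)$, and $U_0(p,p)=\sqrt{m(p)}/4\pi$. The $U_k$ are obtained by integrating transport equations along geodesics, so they depend continuously on $c$ in $C^\infty$. For $c\equiv1$ we have $U_0=1/4\pi$ and $U_k=0$ for $k\ge1$. The remainder has zero Cauchy data and solves $PR_n=(\Delta U_n)(t^2-\tau^2)_+^{n-1}$. Hence it vanishes for $t<\tau$. For given $k$ and large $n$ it is of class $C^k$ in $(t,x,p)$, and its $C^k$ norm tends to zero as $c\to1$.

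\subsection{The wave of a point source}

Let $\To(t)$ be the solution operator of $P$, acting on Cauchy data in $\Ho^k=H^k\times H^{k-1}$.

\begin{lemma}\label{lem:point}
There is a function $S(t,x;p)$ on $[0,T]\times\bar B_4\times\bar B_4$ with $\norm{S-1/4\pi}_{C^{10}}=o(1)$ such that
\begin{equation}\label{eq:ZS}
\Zo_c(c^2\delta_p)=tN_p\quad\text{for }0\le t\le\tau,\qquad \Zo_c(c^2\delta_p)=S\quad\text{for }t\ge\tau .
\end{equation}
In particular, $PS=0$ for $t\ge\tau$, and $S=\tau N_p$ for $t=\tau>0$. Moreover,
\begin{equation}\label{eq:Linf}
\sup_{x\in B_1}\norm{\Vo_cg(\cdot,x)}_{L^2(0,T)}\le C\norm g_{L^2}\qquad\text{for }g\in L^2(\Om).
\end{equation}
If $a\in\Ho^k$ is supported in $\bar B_r$, where $1\le k\le5$ and $r\le4$, then
\begin{equation}\label{eq:decay}
\norm{\To(t)a}_{\Ho^k(B_r)}\le o(1)\norm a_{\Ho^k}\qquad\text{for }2r+1\le|t|\le T .
\end{equation}
\end{lemma}

\begin{proof}
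The first identity in \eqref{eq:ZS} is finite speed of propagation. For the second, integrate \eqref{eq:had} twice in $t$, with $n$ large. For $t\ge\tau$ the first term gives $tU_0/\tau-U_0$. The integral $\int_\tau^t(t-s)(s^2-\tau^2)^{k-1}\rmd s$ is a polynomial in $t$ and $\tau^2$ plus a constant multiple of $t\tau^{2k-1}$. Thus, for $t\ge\tau$ and with certain constants $\gamma_k$,
\[
\Zo_c(c^2\delta_p)=S_0+t\,b,\qquad b=N_p-\frac{U_0}\tau+\sum_{k=1}^n\gamma_kU_k\tau^{2k-1},
\]
where $\norm{S_0-1/4\pi}_{C^{20}}=o(1)$ for $x\in B_5$ and $p\in\bar B_4$.

The $p$-derivatives of $y\mapsto b(p+y,p)$ are $o(1)$ in $L^2_{\rm loc}$. Hence the $p$-derivatives of $b$ are $o(1)$ in Sobolev spaces of negative order in $x$. At $t=11$ the cone covers $B_5$, and \eqref{eq:WZ} gives $11\,\Delta b=PS_0|_{t=11}$ there. Interior elliptic estimates, applied to this equation and its $p$-derivatives, show that $\norm b_{C^{10}(\bar B_4\times\bar B_4)}=o(1)$. We set $S=S_0+tb$.

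It follows that
\begin{equation}\label{eq:G}
G=\frac{U_0}\tau\,\delta(t-\tau)-(\partial_t^2S)\,\mathbf 1_{\{t>\tau\}} .
\end{equation}
Now $\Vo_cg(t,x)=\int G(t,x;p)\,m(p)g(p)\rmd p$. In geodesic polar coordinates about $x$, the contribution of the first term in \eqref{eq:G} is at most $Ct\int_{S^2}|g(\exp_xt\om)|\rmd\om$. The second term is a bounded kernel. This proves \eqref{eq:Linf}. In the situation of \eqref{eq:decay} we have $|t|>\tau$ on $\bar B_r\times\bar B_r$. The kernel of $\To(t)$ there consists of derivatives of $S$ of orders two to four, multiplied by $\pm m(p)$, and so it is $o(1)$ in $C^5$.
\end{proof}

\subsection{Estimates on the two sides of the front}

Write $\tau=\tau(\cdot,0)$ and use geodesic polar coordinates $x=\exp_0(\rho\om)$, $\om\in S^2$. Then $\rho=\tau(x)$, and $\rho<4$ on $\bar B_3$. Define $\mu$ by $m\rmd x=\mu^2\rmd\rho\rmd\om$.

In the normal coordinates $\xi=\rho\om$ we have $\mu=\rho e^\lambda$, with $\lambda$ smooth and $o(1)$ in every $C^k$, and $c^2\Delta=e^{-2\lambda}\partial_i\,e^{2\lambda}\mathsf g^{ij}\partial_j$. The tensor $\mathsf g^{ij}-\delta^{ij}$ is $o(1)$ in every $C^k$ and vanishes to second order at $\xi=0$. By the Gauss lemma, $Y=\mu y$ therefore satisfies
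\begin{equation}\label{eq:polar}
QY:=\partial_\rho^2Y-\partial_t^2Y+\rho^{-2}\dv_\om(H\nabla_\om Y)=-\mu c^2Py-VY .
\end{equation}
Here $V$ is a function and $H$ a symmetric tensor on $S^2$ depending on $\rho$, with
\begin{equation}\label{eq:H}
|V|=o(1),\qquad |H-I|+|\nabla_\om H|+\rho\,|\partial_\rho H|\le o(1)\rho^2 .
\end{equation}
Put $D_-=\{|t|<\tau\}$ and $D_+=\{\tau<t<T\}$. For functions vanishing for $|x|\ge3$ define
\[
[y]^2=\int_{S^2}\int_0^4\rho\,\bigl|\partial_\rho\bigl(\mu\,y|_{t=\rho}\bigr)\bigr|^2\rmd\rho\rmd\om,\qquad
\ell(F)=\int_{D_-}F\,\frac{t\,\om}{\rho\,\mu}\rmd x\rmd t\in\R^3 .
\]
Since $1/\mu\in L^2(B_3)$, we have $|\ell(F)|\le C\norm F_{L^2(D_-)}$.

\begin{lemma}\label{lem:outer}
Let $y=y_0+\gamma\,t\chi N_0$, where $\gamma\in\R$ and $y_0\in H^2((-T,T)\times\R^3)$ vanishes for $|x|\ge3$. Then
\[
[y]\le C\norm{Py}_{L^2(D_-)},\qquad |\ell(Py)|\le o(1)\norm{Py}_{L^2(D_-)} .
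\]
\end{lemma}

\begin{proof}
By density we may assume that $y_0$ is smooth. In $D_-$ we then have $|Y|+|\nabla_\om Y|=O(\rho)$, and $\partial_tY$ and $\partial_\rho Y$ are bounded. Consequently the vertex contributes nothing to the integrations by parts below. Norms and integrals without a specified domain refer to $D_-$ with the measure $\mathrm dt\rmd\rho\rmd\om$.

Set $L_\pm=\partial_\rho\pm\partial_t$ and $r_\pm=\rho\pm t$. Then $L_\pm r_\pm=2$, $L_\pm r_\mp=0$, and $0\le r_\pm\le8$ on the support of $Y$ in $D_-$. For bounded $F$ vanishing for large $\rho$,
\begin{equation}\label{eq:stokes}
\iint_{|t|<\rho}L_\mp F\rmd t\rmd\rho=-2\int_0^\infty F|_{t=\pm\rho}\rmd\rho .
\end{equation}
Let $h(s)=s-s^3/400$, so that $1/2\le h'\le1$ on $[0,8]$. With $h_\pm=h(r_\pm)$ and $h'_\pm=h'(r_\pm)$, define
\[
X=h_+L_++h_-L_-,\qquad \Theta=\rho^{-2}H(\nabla_\om Y,\nabla_\om Y),\qquad J_\pm=h_\pm(L_\pm Y)^2-h_\mp\Theta .
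\]
Up to a divergence on $S^2$, a direct computation gives
\begin{gather*}
2\,XY\,QY=L_-J_++L_+J_-+B,\\
B=2\Bigl(h_+'+h_-'-\frac{h_++h_-}\rho\Bigr)\Theta+\frac{h_++h_-}{\rho^2}\,(\partial_\rho H)(\nabla_\om Y,\nabla_\om Y).
\end{gather*}
The expression in large parentheses equals $-(r_++r_-)^2/400=-\rho^2/100$. By \eqref{eq:H} we conclude that $B\le-\rho^2\Theta/100$ for small $\eps$.

Multiply the identity by $w=1+\rho^2/400$ and use \eqref{eq:stokes}. Since $h_\mp=0$ on $t=\pm\rho$, we obtain
\[
2\sum_\pm\iint w\,h(2\rho)\,(L_\pm Y)^2\big|_{t=\pm\rho}\rmd\rho\rmd\om+\int\Bigl(\frac\rho{200}(J_++J_-)-wB\Bigr)=-2\int w\,XY\,QY .
\]
Because $h_++h_-\le2\rho$, the terms containing $\Theta$ in the second integrand have a nonnegative sum. The Cauchy--Schwarz inequality gives $(XY)^2\le2\rho\sum_\pm h_\pm(L_\pm Y)^2$. So the second integrand is at least $(XY)^2/400$, and \eqref{eq:polar} yields
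\[
[y]^2+\norm{XY}^2\le C\norm{XY}\bigl(\norm{Py}_{L^2(D_-)}+o(1)\norm Y\bigr).
\]
The field $X$ is tangent to both cones, and its divergence in $(t,\rho)$ is $2(h_+'+h_-')\ge2$. Integrating $X(Y^2)$ shows that $\norm Y\le\norm{XY}$. Hence
\begin{equation}\label{eq:outer}
[y]+\norm Y\le C\norm{Py}_{L^2(D_-)} .
\end{equation}

For the second claim let $Y_1=\int_{S^2}Y\om\rmd\om$ and $e=t/\rho$. Multiply \eqref{eq:polar} by $e\,\om$, integrate, and move the angular derivatives onto $\om$. Using $\Delta_{S^2}\om=-2\om$ and \eqref{eq:H} we get
\[
\Bigl|\ell(Py)+\iint_{|t|<\rho}e\,\bigl(L_+L_-Y_1-2\rho^{-2}Y_1\bigr)\rmd t\rmd\rho\Bigr|\le o(1)\norm Y .
\]
Since $L_+L_-e=2\rho^{-2}e$, the integrand equals $L_-(e\,L_+Y_1)-L_+(Y_1L_-e)$. On $t=-\rho$ we have $L_-e=0$. On $t=\rho$ we have $e=1$, and $\int_0^\infty L_+Y_1\rmd\rho=0$ because $Y_1$ vanishes at both ends. By \eqref{eq:stokes} the double integral is zero, and \eqref{eq:outer} completes the proof.
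\end{proof}

The functional $\ell$ detects a dipole at the vertex. Indeed, for $p\in\R^3$,
\begin{equation}\label{eq:dipole}
\ell\bigl([\Delta,\chi](t\,p\cdot\nabla N_0)\bigr)=-\tfrac23\,p+o(1)|p| .
\end{equation}
The integrand is supported in $2\le|x|\le3$, so by continuity it is enough to check this for $c\equiv1$. Then $\mu=\rho$ and $\mu\,t\,p\cdot\nabla N_0=-e\,p\cdot\om/4\pi$. The left side becomes
\[
-\frac p3\iint_{|t|<\rho}e\,(\chi''e+2\chi'\partial_\rho e)\rmd t\rmd\rho=-\frac p3\int_0^\infty\Bigl(\frac23\rho\chi''-\frac43\chi'\Bigr)\rmd\rho=-\frac23\,p .
\]

\begin{lemma}\label{lem:inner}
If $z\in H^2((0,T)\times\R^3)$ vanishes for $|x|\ge3$, then $[z]\le C\norm{Pz}_{L^2(D_+)}$.
\end{lemma}

\begin{proof}
Let $a(t)$ be the Cauchy data of $z$, and let $A=\norm{Pz}_{L^2(D_+)}$. The set $(4,T)\times B_3$ lies in $D_+$. Duhamel's formula and \eqref{eq:decay} give $\norm{a(T)}_{\Ho^1}\le o(1)\norm{a(4)}_{\Ho^1}+CA$. The backward energy estimate gives $\norm{a(4)}_{\Ho^1}\le C\norm{a(T)}_{\Ho^1}+CA$. Thus $\norm{a(4)}_{\Ho^1}\le CA$.

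Let $z^\flat(x)=z(\tau(x),x)$ and $I(s)=\int_{\tau<s}(m\,z_t^2+|\nabla z|^2)(s,x)\rmd x$. For $0\le s\le4$ the energy identity reads
\[
I(s)+\int_{\tau>s}|\nabla z^\flat|^2\rmd x=I(4)-2\int_{D_+\cap\{s<t<4\}}z_t\,Pz\rmd x\rmd t .
\]
Gronwall's inequality yields $\norm{\nabla z^\flat}_{L^2}\le CA$. Finally $|\partial_\rho(\mu z^\flat)|\le C\mu\,(|\nabla z^\flat|+|z^\flat|/|x|)$, and Hardy's inequality gives the claim.
\end{proof}

\subsection{Estimates in weak norms}

From now on an index $j$ on $m$, $P$, $S$, $\Vo$, $\Wo$, $\Zo$ or $\To$ refers to the speed $c_j$. We put
\[
q=m_1-m_2,\qquad d=m_1f_1-m_2f_2,\qquad \beta_j=m_j(p_j)\,\alpha_j .
\]

\begin{lemma}\label{lem:weak}
Let $f_1,f_2\in\Fc$.
\begin{enumerate}
\item[(a)] We have $\norm d_{H^{-5}}\le C\,(E+\norm q_{H^{-1/4}})$.
\item[(b)] For every $\eta>0$ there is $C_\eta$ such that $\norm q_{H^{-1/4}}\le\eta\norm q_{L^2}+C_\eta E$ whenever $\eps$ is small enough, depending on $\eta$.
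\end{enumerate}
\end{lemma}

\begin{proof}
We first construct test waves. By \eqref{eq:decay}, the operator $\mathcal K=\chi_1\To_1(-T)\chi_1\To_1(T)$ has norm $o(1)$ on the data in $\Ho^5$ supported in $\bar B_4$. It is smoothing, since $G$ is smooth off the cone. Given smooth data $a=(a_0,a_1)$ supported in $B_4$, let $b=(I-\mathcal K)^{-1}a$ and define $\phi$ by
\[
(\phi,\partial_t\phi)(t)=\To_1(t)b-\To_1(t-T)\,\chi_1\To_1(T)b .
\]
Then $P_1\phi=0$. On $B_3$ the Cauchy data of $\phi$ equal $a$ at $t=0$ and vanish at $t=T$. By Sobolev embedding, $\norm\phi_{C^3([0,T]\times\R^3)}\le C\norm a_{\Ho^5}$. As $\eps\to0$, the function $\phi$ tends in $C^2$ to the constant speed wave with data $a$.

The difference $w=\Wo_1f_1-\Wo_2f_2$ has zero Cauchy data and satisfies $P_1w=t\,d-q\,\Vo_2f_2$. We test this equation with $\chi\,\partial_t^2\phi$. On $B_3$ we have $\int_0^Tt\,\partial_t^2\phi\rmd t=a_0$, and $[\Delta,\chi]$ is supported outside $\Om$. With \eqref{eq:ext} we obtain
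\begin{equation}\label{eq:identity}
\Bigl|\langle d,a_0\rangle-\int q\,\Phi\rmd x\Bigr|\le CE\norm a_{\Ho^5},\qquad \Phi=\int_0^T(\Vo_2f_2)\,\partial_t^2\phi\rmd t .
\end{equation}
By \eqref{eq:G}, the point mass contributes to $\Phi$ a function of size $O(|x-p_2|^{-1})$ with gradient $O(|x-p_2|^{-2})$. The contribution of $g_2$ is bounded in $H^1$. So the norm of $\Phi$ in $W^{1,4/3}(B_2)\subset H^{1/4}(B_2)$ is at most $C\norm a_{\Ho^5}$. Taking $a_1=0$ proves (a).

Suppose that (b) fails for some $\eta$. Then there is a sequence with $\eps\to0$, $E/\norm q_{L^2}\to0$ and $\norm q_{H^{-1/4}}>\eta\norm q_{L^2}$. Along a subsequence, $q/\norm q_{L^2}$ converges weakly in $L^2$ and strongly in $H^{-1/4}$ to some $q_*\ne0$. We may also assume that $\alpha_2$, $p_2$ and $g_2$ converge, and we call the limit source $f$. Both $q_*$ and $f$ are supported in $\bar B_1$.

Take $a=(0,\kappa\chi_1e^{\kappa\om\cdot x})$ with $\kappa>0$ and $\om\in S^2$. The constant speed wave with these data equals $\sinh(\kappa t)e^{\kappa\om\cdot x}$ for $|x|\le1$ and $0\le t\le2$. The functions $\Phi$ are bounded in $H^{1/4}(B_2)$. By Kirchhoff's formula they therefore converge in $L^2(B_1)$ to
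\[
\kappa^2e^{\kappa\om\cdot x}\int\frac{\sinh\kappa|x-x'|}{4\pi|x-x'|}\,f(x')\rmd x' .
\]
By \eqref{eq:identity}, $q_*$ is orthogonal to this function. Write $\hat f(\xi)=\langle f,e^{\xi\cdot x}\rangle$, and recall that $\sinh(\kappa|x|)/(\kappa|x|)$ is the mean of $e^{\kappa\theta\cdot x}$ over $\theta\in S^2$. We find
\begin{equation}\label{eq:lin}
\int_{S^2}\hat q_*\bigl(\kappa(\om+\theta)\bigr)\,\hat f(-\kappa\theta)\rmd\theta=0\qquad\text{for all }\kappa>0,\ \om\in S^2 .
\end{equation}
Let $F$ be the first nonzero homogeneous term in the Taylor series of $\hat q_*$, and let $n$ be its degree. By \eqref{eq:F} we have $\hat f(0)\ne0$. We let $\kappa\to0$ and substitute $\om+\theta=2(\om\cdot\zeta)\zeta$ with $\zeta\in S^2$. This gives
\[
0=\int_{S^2}F(\om+\theta)\rmd\theta=2^{n+2}\int_{S^2}(\om\cdot\zeta)_+^{n+1}F(\zeta)\rmd\zeta .
\]
The restriction of $F$ to $S^2$ is a sum of spherical harmonics of degrees $l\le n$. By the formulas of Funk--Hecke and Rodrigues, the last integral multiplies a harmonic of degree $l$ by a positive multiple of $\int_0^1s^{n+1-l}(1-s^2)^l\rmd s>0$. Hence $F=0$, a contradiction.
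\end{proof}

\section{Proof of Theorem~\ref{thm:stable}}\label{sec:stable}

\subsection{Reduction to nearby pairs}

Suppose that $\norm{c_1-1}_{L^\infty}+E\to0$ along a sequence. Along a subsequence $c_2$ converges in $C^\infty$ and the parameters of both sources converge. The waves then converge as distributions, and by \eqref{eq:ext} the two limit waves agree outside $\bar\Om$ for $0<t<T$. Theorem~\ref{thm:rigid}, whose proof does not use this section, shows that $c_2\to1$ and $p_1-p_2\to0$.

The left sides of \eqref{eq:main1} and \eqref{eq:main2} are bounded, so only small values of $E$ matter. It is therefore enough to prove the estimates when
\[
\norm{c_1-1}_{L^\infty}+\norm{c_2-1}_{L^\infty}+|p_1-p_2|\le\eps,\qquad E\le1,
\]
with $\eps$ as small as we please. We put the origin at $p_1$ and set
\[
\sigma=\norm q_{C^1}+|p_2| .
\]
Interpolation in $\Cc$ gives $\norm q_{C^1}\le C\norm q_{L^2}^{3/4}$, so that
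\begin{equation}\label{eq:sigma}
\sigma^2\le o(1)\,(\norm q_{L^2}+|p_2|).
\end{equation}

Let $\tau_j$ be the distance from the \emph{origin} for the speed $c_j$, and let $\psi=\tau_1-\tau_2$. The geodesics $\gamma_j\colon[0,1]\to\R^3$ from $0$ to $x\in B_3$ solve two point boundary value problems with Christoffel symbols that are small in $C^1$. Subtracting the equations gives $|\dot\gamma_1-\dot\gamma_2|\le C|x|^2\norm q_{C^1}$. Since $\nabla\tau_j=\sqrt{m_j}\,\dot\gamma_j(1)/|\dot\gamma_j(1)|$, we obtain
\begin{equation}\label{eq:psi}
|\psi|+|\nabla\psi|\le C\sigma\qquad\text{on }B_3\setminus\{0\}.
\end{equation}
The polar coordinates, the sets $D_\pm$, the seminorm $[\,\cdot\,]$ and the functional $\ell$ will be those of $c_1$.

\subsection{Scattering of the regular part}

Let $v$ solve $P_1v=q\,\Vo_2g_2$ on $(-T,T)\times\R^3$ with zero Cauchy data at $t=0$. It is odd in $t$ and belongs to $H^2$. We claim that for every $\eta>0$
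\begin{equation}\label{eq:v}
\norm v_{H^1((-T,T)\times\R^3)}\le C\eta\norm q_{L^2}+C_\eta\norm q_{H^{-1/4}},
\end{equation}
with $C$ independent of $\eta$.

Since $\Gc$ is compact, we can write $g_2=g'+g''$, where $\norm{g''}_{L^2}\le\eta$ and $g'$ belongs to a finite subset of $C_c^\infty(\Om)$ depending on $\eta$. Split $v=v'+v''$ accordingly. By \eqref{eq:Linf}, the $L^2$ norm of $q\,\Vo_2g''$ is at most $C\eta\norm q_{L^2}$. The energy estimate gives the same bound for $\norm{v''}_{H^1}$.

Because $\Vo_2g'$ vanishes at $t=0$, the function $\partial_tv'$ has zero Cauchy data. It solves $P_1\partial_tv'=q\,\Uo_2g'$. The energy estimate in $L^2\times H^{-1}$ bounds $\partial_tv'$ in $L^2$ and $\partial_t^2v'$ in $H^{-1}$ by $C_\eta\norm q_{H^{-1}}$, uniformly in $t$. The equation gives the same bound for $\Delta v'$ in $H^{-1}$, and hence for $v'$ in $H^1$. This proves \eqref{eq:v}.

\subsection{The difference of the waves on each side of the front}

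Define
\begin{align*}
y&=\Zo_1g_1-\Zo_2g_2-v+(\beta_1-\beta_2)\,tN_0,\\
z&=\Zo_1g_1-\Zo_2g_2-v+\beta_1S_1(\cdot\,;0)-\beta_2S_2(\cdot\,;0).
\end{align*}
We have $P_1(\Zo_1g_1-\Zo_2g_2)=q\,\Vo_2g_2=P_1v$. Hence $P_1y=0$ in $D_-$. In $D_+$ we have $P_1z=-\beta_2(q\,\partial_t^2S_2+P_2S_2)$. As $P_2S_2$ vanishes for $t\ge\tau_2$, it is $O((\tau_2-t)_+^2)$. By \eqref{eq:psi} and Lemma~\ref{lem:point},
\begin{equation}\label{eq:Pz}
\norm{\chi P_1z}_{L^2(D_+)}\le o(1)\norm q_{L^2}+C\sigma^2 .
\end{equation}

Next we estimate $y$ and $z$ over the shell $A=B_3\setminus\bar B_2$. Let $\Psi=N_0*d$ and
\begin{align*}
w_-&=\Zo_1g_1-\Zo_2g_2+\beta_1tN_0-\beta_2tN_{p_2}-t\Psi,\\
w_+&=\Zo_1g_1-\Zo_2g_2+\beta_1S_1(\cdot\,;0)-\beta_2S_2(\cdot\,;p_2)-t\Psi .
\end{align*}
Both are bounded in $H^3((0,T)\times A)$, since the initial velocity $N_0*(m_jg_j)$ of $\Zo_jg_j$ is bounded in $H^2_{\rm loc}$. The fronts of the two true waves arrive within a time $s=C\sigma$ of $\tau_1$. By \eqref{eq:ZS}, $w_\pm=\Wo_2f_2-\Wo_1f_1$ on
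\[
A_\pm^s=\{(t,x)\in(0,T)\times A:\ \pm(t-\tau_1)>s\}.
\]
These domains are uniformly Lipschitz. So \eqref{eq:ext} and interpolation between $L^2$ and $H^3$ give $\norm{w_\pm}_{H^1(A_\pm^s)}\le CE^{2/3}$.

To reach the front, we use the formula
\[
F(t)=2F(t\pm s)-F(t\pm2s)+\int_0^s\!\!\int_0^s F''(t\pm s_1\pm s_2)\rmd s_1\rmd s_2
\]
for $0<\pm(t-\tau_1)\le s$, where $F$ is $w_\pm$ or one of its first derivatives. It gives
\[
\norm{w_\pm}_{H^1(A_\pm^0)}\le C\,(E^{2/3}+\sigma^2).
\]
Also $\norm\Psi_{H^1(A)}\le C\norm d_{H^{-5}}$, because $d$ is supported in $\bar B_1$. Put
\[
R=E^{2/3}+\sigma^2+\norm d_{H^{-5}}+\norm v_{H^1}.
\]
From the definitions,
\[
y=w_-+t\Psi-v+\beta_2t\,(N_{p_2}-N_0),\qquad z=w_++t\Psi-v+\beta_2\bigl(S_2(\cdot\,;p_2)-S_2(\cdot\,;0)\bigr).
\]
Taylor's formula in $p_2$ now yields
\begin{equation}\label{eq:shell}
\norm{y+\beta_2\,t\,p_2\cdot\nabla N_0}_{H^1(A_-^0)}\le CR,\qquad \norm z_{H^1(A_+^0)}\le C\,(R+|p_2|).
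\end{equation}
Since $y$ is odd in $t$, the first estimate holds on the whole part of $D_-$ over $A$.

\subsection{Proof of \eqref{eq:main1}}

We begin with the position. In $D_-$ we have $P_1(\chi y)=-[\Delta,\chi]y$. By \eqref{eq:shell}, this differs from $\beta_2[\Delta,\chi](t\,p_2\cdot\nabla N_0)$ by at most $CR$ in $L^2(D_-)$. In particular its norm is at most $C(R+|p_2|)$. Combining \eqref{eq:dipole} with the second estimate of Lemma~\ref{lem:outer} gives
\[
\tfrac23\beta_2|p_2|\le CR+o(1)\,(R+|p_2|).
\]
As $\beta_2$ is bounded below, we conclude that $|p_2|\le CR$.

Lemmas~\ref{lem:outer} and~\ref{lem:inner}, together with \eqref{eq:Pz} and \eqref{eq:shell}, now show that
\begin{equation}\label{eq:jump}
[\chi(z-y)]\le CR+o(1)\norm q_{L^2}.
\end{equation}
The terms containing $g_1$ and $g_2$ cancel in $z-y$. Since $S_j(\tau_j,x;0)=\tau_jN_0$, we have on the front $t=\tau_1$
\[
z-y=\beta_2\bigl(\tau_1N_0-S_2(\tau_1,x;0)\bigr)=\beta_2\,\psi\,\Bigl(N_0-\int_0^1\partial_tS_2(\tau_2+r\psi,x;0)\rmd r\Bigr).
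\]
The function $\mu N_0$ is smooth in $(\rho,\om)$ up to $\rho=0$ and is close to $1/4\pi$ in $C^1$. Moreover $\partial_tS_2=o(1)$. Hence $\mu(z-y)=k\psi$ on the front, with $k\ge1/C$ and $|\partial_\rho k|\le C$.

The function $F=\chi k\psi$ vanishes near $\rho=4$, so $\int\rho F^2\rmd\rho=-\int\rho^2F\,\partial_\rho F\rmd\rho$. This implies $\int\rho F^2\rmd\rho\le16\int\rho\,(\partial_\rho F)^2\rmd\rho$. On $B_2$ we have $\psi=F/k$ and $\mathrm dx\le C\rho\rmd\rho\rmd\om$. Therefore
\[
\norm{\partial_\rho\psi}_{L^2(B_2)}\le C\,[\chi(z-y)] .
\]
The eikonal equations $|\nabla\tau_j|^2=m_j$ give
\[
q=2\nabla\tau_1\cdot\nabla\psi-|\nabla\psi|^2=2m_1\partial_\rho\psi+O(\sigma^2).
\]
With \eqref{eq:jump} we arrive, for small $\eps$, at $\norm q_{L^2}+|p_2|\le CR$. Inserting \eqref{eq:sigma}, \eqref{eq:v} and Lemma~\ref{lem:weak}(a), we get
\[
\norm q_{L^2}+|p_2|\le CE^{2/3}+\bigl(C\eta+o(1)\bigr)\bigl(\norm q_{L^2}+|p_2|\bigr)+C_\eta\norm q_{H^{-1/4}} .
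\]
First fix $\eta$ so that $C\eta\le1/4$. Then apply Lemma~\ref{lem:weak}(b) with $1/(4C_\eta)$ in place of $\eta$, and finally take $\eps$ small. The terms containing $\norm q_{L^2}$ and $|p_2|$ are absorbed, and \eqref{eq:main1} follows.

\subsection{Proof of \eqref{eq:main2}}

Lemma~\ref{lem:weak}(a) and \eqref{eq:main1} give $\norm d_{H^{-5}}\le CE^{2/3}$. We test $d$ with $\chi(x/r)$, $0<r\le1$. This function has $H^5$ norm at most $Cr^{-7/2}$ and $L^2$ norm at most $Cr^{3/2}$. Thus
\[
|\beta_1-\beta_2|\le C\,\bigl(r^{-7/2}E^{2/3}+|p_2|/r+r^{3/2}\bigr).
\]
The choice $r=E^{2/15}$, or the limit $r\to0$ if $E=0$, gives $|\beta_1-\beta_2|\le CE^{1/5}$. Subtracting the point masses from $d$, we obtain $\norm{m_1g_1-m_2g_2}_{H^{-5}}\le CE^{1/5}$. Since $\norm q_{L^\infty}\le C\norm q_{L^2}^{3/4}\le CE^{1/2}$, estimate \eqref{eq:main2} follows. \qed

\begin{remark}[Square integrable sources]
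A peak of the form $1/|x-p|$ can replace the point mass. Let $f$ be supported in $\bar\Om$ with $-\Delta f=\alpha\delta_p+g$ and $|\int f\rmd x|\ge M^{-1}$, where $\alpha,p,g$ satisfy the first three conditions in \eqref{eq:F}. The source $-c^2\Delta f$ has the form \eqref{eq:source}, and $\Wo_c(-c^2\Delta f)=-\Vo_cf$ on $\partial\Om$. The last condition in \eqref{eq:F} was used only to solve \eqref{eq:lin}, and replacing $f$ by $-\Delta f$ merely multiplies that equation by $-\kappa^2$. Hence \eqref{eq:main1} holds for such sources, with $\Vo$ in place of $\Wo$ in the definition of $E$.
\end{remark}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

Write $f=\alpha\delta_p+g$ and $f_0=\alpha_0\delta_{p_0}+g_0$. Let $u$ and $u_0$ be the waves of $(c,f)$ and $(1,f_0)$. By \eqref{eq:ext} they agree for $|x-p_0|>1$ and $0<t<T$. The waves generated by $g$ and $g_0$ are locally square integrable.

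\subsection{The geodesics from $p$}

The distribution $\delta_p$ fails to be microlocally $L^2$ in every direction. Sobolev singularities propagate along null bicharacteristics \cite[Sections 23.1 and 26.1]{Hor}. Hence, for $t>0$, the wave $u$ fails to be microlocally $L^2$ exactly along the unit speed geodesics $\gamma$ that leave $p$ at time zero. The same holds for $u_0$ and the straight rays from $p_0$. Thus, whenever $|\gamma(t)-p_0|>1$ and $t<T$, there is $\om\in S^2$ with $\gamma(t)=p_0+t\om$ and $\dot\gamma(t)=\om$.

The set of initial directions with $|\gamma(2)-p_0|>1$ is open. It is closed, because $|\gamma(2)-p_0|=2$ on this set. It is nonempty, because $u_0$ is singular at $t=|x-p_0|=2$. So it is the whole sphere, and every geodesic from $p$ has the form $p_0+t\om$ for $t\ge1$.

It follows that $\tau=\tau(\cdot,p)$ equals $|x-p_0|$ for $|x-p_0|>1$, and that every geodesic from $p$ is minimizing for all time. Therefore $\exp_p$ is a diffeomorphism onto $\R^3$. The expansion \eqref{eq:had} applies, and its coefficients are defined on all of $\R^3$.

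\subsection{The first two amplitudes}

Put $a=U_0/\tau$ and $b=U_1$. For $x\ne p$ the transport equations are
\[
2\nabla\tau\cdot\nabla a+a\Delta\tau=0,\qquad 2\nabla\tau\cdot\nabla b+b\Delta\tau=\Delta a .
\]
They imply
\begin{equation}\label{eq:transport}
\Delta(a\tau)=\tau\Delta a,\qquad 2\dv(ab\,\nabla\tau)=a\Delta a .
\end{equation}
Modulo $L^2_{\rm loc}$, and for $0<t<T$, we have
\[
u=m(p)\alpha\,\bigl(a\,\delta'(t-\tau)+b\,\delta(t-\tau)\bigr),\qquad u_0=\alpha_0N_{p_0}\,\delta'(t-|x-p_0|).
\]
Hence $a$ is a constant multiple of $N_{p_0}$ and $b=0$ for $1<|x-p_0|<T$. By the transport equations this remains true for all $|x-p_0|>1$.

Let $r=|x-p|$. The flux of $ab\,\nabla\tau$ through the sphere $r=\eta$ is $O(\eta)$, so \eqref{eq:transport} gives
\begin{equation}\label{eq:sum}
\lim_{\eta\to0}\int_{r>\eta}a\,\Delta a\rmd x=0 .
\end{equation}
Let $e=a-N_p$, and use Euclidean polar coordinates $(r,\om)$ about $p$. The functions $U_0$ and $\tau^2=m(p)r^2+O(r^3)$ are smooth in $x$. So $ra$ extends smoothly across $r=0$, equals $1/4\pi$ there, and is invariant under $(r,\om)\mapsto(-r,-\om)$. Consequently $e$ is smooth in $(r,\om)$ up to $r=0$, and $e(0,\om)$ is odd in $\om$. At infinity $e=O(r^{-1})$ and $\nabla e=O(r^{-2})$. Green's formulas give, as $\eta\to0$,
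\[
\int_{r>\eta}N_p\,\Delta e\rmd x\to-\frac1{4\pi}\int_{S^2}e(0,\om)\rmd\om=0,\qquad \int_{r>\eta}e\,\Delta e\rmd x\to-\int_{\R^3}|\nabla e|^2\rmd x .
\]
Since $a\Delta a=(N_p+e)\Delta e$ for $r>0$, equation \eqref{eq:sum} forces $e=0$.

Thus $a=N_p$. By \eqref{eq:transport}, the smooth function $U_0=a\tau$ is harmonic. It is constant for large $|x|$, hence constant everywhere. So $\tau$ is a constant multiple of $r$, and $m=|\nabla\tau|^2$ is constant. This proves $c\equiv1$. Finally, \eqref{eq:identity} with $q=0$ and $E=0$ gives $f=f_0$; its derivation in this case uses none of the conditions \eqref{eq:F}. \qed

\section{Proof of Theorem~\ref{thm:unstable}}\label{sec:unstable}

Fix a nonzero real $\varphi\in C_c^\infty(\Om)$ and an integer $k\geq1$. For large $n$ and $\vartheta\in\{0,\pi\}$ let
\[
m_\vartheta(x)=1+\lambda\varphi(x)\cos(nx_1+\vartheta),\qquad \lambda=n^{-k-1}.
\]
We construct approximate waves $U(t,x,nx_1+\vartheta)$, where $U=\sum_{j=0}^Jn^{-j}U_j(t,x,s)$ is $2\pi$-periodic in $s$ and $J=k(k+1)+2$. Put $\mathcal M=(1+\lambda\varphi\cos s)\partial_t^2-\Delta_x$ and $U_{-1}=U_{-2}=0$. Treating $\lambda$ as a parameter, we require
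\begin{equation}\label{eq:twoscale}
\partial_s^2U_j=\mathcal MU_{j-2}-2\partial_{x_1}\partial_sU_{j-1}.
\end{equation}
Write $U_j=\bar U_j+\tilde U_j$, where the bar denotes the mean in $s$. Suppose that $\mathcal MU_{j-2}$ has mean zero. Then \eqref{eq:twoscale} determines $\tilde U_j$. We make the mean of $\mathcal MU_j$ vanish by solving
\[
(\partial_t^2-\Delta)\bar U_j=-\lambda\varphi\;\overline{\cos s\;\partial_t^2\tilde U_j},
\]
with Cauchy data $(g,0)$ for $j=0$ and $(0,0)$ for $j\ge1$.

By induction, each $U_j$ is smooth, even in $t$ and polynomial in $\lambda$, and it is divisible by $\lambda$ for $j\ge1$. Also $\tilde U_j=0$ for $x\notin\operatorname{supp}\varphi$, because there the right side of \eqref{eq:twoscale} is independent of $s$ and has mean zero.

Let $g_\vartheta(x)=U(0,x,nx_1+\vartheta)$. Then $g_\vartheta\in C_c^\infty(\Om)$, and
\[
\norm{g_\vartheta-g}_{C^k}+\norm{m_\vartheta-1}_{C^k}=O(1/n).
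\]
The function $U(t,x,nx_1+\vartheta)$ has Cauchy data $(g_\vartheta,0)$. It solves the wave equation with speed $c_\vartheta=m_\vartheta^{-1/2}$ up to an error $O(n^{1-J})$ in $L^2((0,T)\times\R^3)$. By the energy estimate it differs from the exact wave by $O(n^{1-J})$ in $H^1$.

Near $\partial\Om$ the approximate wave does not depend on $\vartheta$. Hence the two boundary traces differ by $O(n^{-k(k+1)-1})$ in $L^2$. On the other hand, $\norm{c_0-c_\pi}_{L^2}\ge n^{-k-1}/C$ for large $n$. For each $k$, choose $n$ so large that the asserted inequality holds and that the speeds and sources are within $1/k$ of $1$ and $g$ in $C^k$. The two values of $\vartheta$ give $c_k^\pm$ and $g_k^\pm$. \qed

\section{Conclusion}\label{sec:conclusion}

Near the constant speed, stability of the joint problem depends on the singularities of the source. Smooth sources admit no H\"older estimate (Theorem~\ref{thm:unstable}), whereas one point absorber of unknown position and strength yields such an estimate for both unknowns (Theorem~\ref{thm:stable}). The reason is that a change of the speed displaces the front of the absorber, and no square integrable change of the source can imitate this. The data recorded before and after the arrival of the front control the wave on its two sides, and hence control the displacement.

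The stability theorem is local in the true speed, and its constants come from compactness arguments, so they are not explicit. We have not proved uniqueness for two arbitrary smooth speeds far from a constant. Nor do we know whether a jump of the source across a surface can replace the point absorber. The fronts then develop caustics, and the estimates of Section~\ref{sec:aux} no longer apply.

\begin{thebibliography}{99}

\bibitem{CQ} A.~M. Cormack, E.~T. Quinto, A Radon transform on spheres through the origin in $\R^n$ and applications to the Darboux equation, Trans. Amer. Math. Soc. 260 (1980).

\bibitem{FH} D. Finch, K.~S. Hickmann, Transmission eigenvalues and thermoacoustic tomography, Inverse Problems 29 (2013).

\bibitem{Hal} M. Haltmeier, Inversion of circular means and the wave equation on convex planar domains, arXiv:1206.1246.

\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, IV, Springer, 1985.

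\bibitem{KL} Y. Kian, H. Liu, Uniqueness and stability in determining the wave equation from a single passive boundary measurement, arXiv:2507.10012.

\bibitem{KU} Y. Kian, G. Uhlmann, Determination of the sound speed and an initial source in photoacoustic tomography, Trans. Amer. Math. Soc. 378 (2025).

\bibitem{KM} C. Knox, A. Moradifam, Determining both the source of a wave and its speed in a medium from boundary measurements, Inverse Problems 36 (2020).

\bibitem{KK} P. Kuchment, L. Kunyansky, Mathematics of photoacoustic and thermoacoustic tomography, arXiv:0912.2022.

\bibitem{LLT} I. Lasiecka, J.-L. Lions, R. Triggiani, Non homogeneous boundary value problems for second order hyperbolic operators, J. Math. Pures Appl. 65 (1986).

\bibitem{LU} H. Liu, G. Uhlmann, Determining both sound speed and internal source in thermo- and photo-acoustic tomography, Inverse Problems 31 (2015).

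\bibitem{MZ} S. Ma, Q. Zhai, Lipschitz stability in the simultaneous recovery of wave speed and initial source, arXiv:2609.30767.

\bibitem{Mor1} A. Moradifam, Simultaneous recovery of the initial source and sound speed for the wave equation under a constitutive constraint, arXiv:2607.19799.

\bibitem{Mor2} A. Moradifam, Localization of sparse passive sources with unknown wave speed from low-frequency boundary data, arXiv:2611.39884.

\bibitem{Mora} C.~S. Morawetz, The decay of solutions of the exterior initial-boundary value problem for the wave equation, Comm. Pure Appl. Math. 14 (1961).

\bibitem{Nat} F. Natterer, Photo-acoustic inversion in convex domains, Inverse Probl. Imaging 6 (2012).

\bibitem{ORS} L. Oksanen, Rakesh, M. Salo, Rigidity in fixed angle inverse scattering for Riemannian metrics, preprint, 2024.

\bibitem{Rom} V.~G. Romanov, Investigation Methods for Inverse Problems, VSP, Utrecht, 2002.

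\bibitem{Rus} D.~L. Russell, A unified boundary controllability theory for hyperbolic and parabolic partial differential equations, Stud. Appl. Math. 52 (1973).

\bibitem{SU09} P. Stefanov, G. Uhlmann, Thermoacoustic tomography with variable sound speed, Inverse Problems 25 (2009).

\bibitem{SU09b} P. Stefanov, G. Uhlmann, Linearizing non-linear inverse problems and an application to inverse backscattering, J. Funct. Anal. 256 (2009).

\bibitem{SU13a} P. Stefanov, G. Uhlmann, Recovery of a source term or a speed with one measurement and applications, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{SU13b} P. Stefanov, G. Uhlmann, Instability of the linearized problem in multiwave tomography of recovery both the source and the speed, Inverse Probl. Imaging 7 (2013).

\end{thebibliography}

\end{document}
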